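\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathscr G}
\newcommand{\N}{\mathscr N}
\newcommand{\de}{\mathrm d}
\newcommand{\dde}{\mathsf d}
\newcommand{\De}{\mathsf D}
\newcommand{\Sob}{\mathsf H^1}
\newcommand{\Lsqr}{\mathsf L_2}
\newcommand{\Neu}{\mathrm N}
\newcommand{\Dir}{\mathrm D}
\newcommand{\bd}{\partial}
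\newcommand{\ul}{\underline}

\begin{document}
\title[Index theorems for infinite graphs]{Index theorems for infinite
  discrete and metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We extend the index theory of Dirac operators on quantum graphs from
  finite to arbitrary locally finite graphs. To every vertex space we
  attach two Euler characteristics. The index lies between them,
  whatever the edge lengths and the boundary conditions at infinity.
  If the lengths are bounded above, every value in this interval is
  attained after a change of weights in the vertex conditions.

  Even when the index is undefined, its density equals the curvature
  plus the divergence of a current bounded by $1/2$. On a connected
  graph the current can be chosen invariant under all symmetries. We
  also identify the kernels of the metric and discrete Dirac operators
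  without a lower bound on the lengths, and give optimal two-sided
  bounds between their low positive spectra.
\end{abstract}

\maketitle

\section{Introduction}

Many Laplacians on a metric graph factorise as $\de^*\de$, where the
exterior derivative $\de$ differentiates along the edges. In the basic
case, the domain of $\de$ requires the boundary values at each vertex
$v$ to lie in a subspace $\G_v$ of $\C^{\deg v}$. Post~\cite{P09}
attached a discrete exterior derivative $\dde$ to the same data. He
identified the kernels of the associated Dirac operators $D$ and $\De$
when the edge lengths are bounded away from zero (and from infinity,
see Section~\ref{sec:half}). For a \emph{finite} graph he obtained the
Gau{\ss}-Bonnet formula
\begin{equation}
  \label{eq:finite}
  \ind D=\ind\De=\sum_{v\in V}\kappa(v),\qquad
  \kappa(v):=\dim\G_v-\tfrac12\deg v,
\end{equation}
together with four variants on enlarged
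spaces~\cite[Thms.~4.6 and~6.1]{P09}.

In this paper we determine what replaces~\eqref{eq:finite} on an
infinite, locally finite graph. From the ranks of $\G$ on finite
subgraphs we define two Euler characteristics $\chi_\pm(\G)$, which
both equal $\sum_v\kappa(v)$ if the graph is finite. Our main result
(Theorem~\ref{thm:index}) is
\begin{equation}
  \label{eq:range}
  \chi_-(\G)\le\ind D\le\chi_+(\G).
\end{equation}
It holds whenever the index is defined, with no condition on the
lengths, the degrees or the behaviour at infinity, and without assuming
that $D$ is Fredholm. It is optimal for each graph and each vertex
space: if the lengths are bounded above, the indices of the weighted
versions of $\G$ fill the whole interval. For Fredholm operators, the
position in the interval is fixed by a curvature at infinity
(Theorem~\ref{thm:infinity}).

If both $\ker\de$ and $\ker\de^*$ are infinite dimensional, the index
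is undefined, but its density $\rho$ still makes sense. We prove the
local formula
\begin{equation}
  \label{eq:local.intro}
  \rho=\kappa+\Div J,\qquad |J|\le\tfrac12,
\end{equation}
with a current $J$ that, on a connected graph, respects every symmetry
of the operator (Theorem~\ref{thm:local}). Finally, the isomorphism of
kernels needs no lower length bound and holds for all exterior
derivatives. It extends to optimal bounds between the low positive
spectra of $D$ and $\De$ (Theorem~\ref{thm:iso}).

For graphs with finitely many edges, index formulas were proved
independently of~\cite{P09} by Fulling, Kuchment and
Wilson~\cite{FKW07}. They were extended to all self-adjoint vertex
conditions by Bolte, Egger and Steiner~\cite{BES15}, and treated for
first order systems by Richtsfeld~\cite{Ri24}. On infinite graphs with
standard conditions, the discrete Dirac operator is studied
in~\cite{AT15}, its semi-Fredholm property in~\cite{Ay16}, and boundary
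conditions at infinity for metric graphs in~\cite{KMN22}. Related
indices for quantum walks on the line are computed by winding numbers
in~\cite{Ma19}. We know of no earlier index theorem for general vertex
spaces on general infinite graphs. Formula~\eqref{eq:local.intro} is in
the spirit of the index theorems of Atiyah~\cite{At76} and
Roe~\cite{Ro88}, and of the bounded flows of Block and
Weinberger~\cite{BW92}. Comparison with Dirichlet and Neumann
truncations, our starting point, is a familiar method for
$\Lsqr$-Betti numbers, see~\cite{DM98}.

On the spectral side, von Below~\cite{vB85} found an exact relation
between the metric and discrete spectra of equilateral graphs. For
unequal lengths and standard conditions, qualitative correspondences
are proved in~\cite{EKMN18}, and one-sided bounds by Kostenko and
Nicolussi~\cite{KN19} and by Pl\"umer~\cite{Pl20}. From these works we
take the weights of the discrete operator and the use of interpolation.

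After a motivating example and some notation, Section~\ref{sec:vx}
introduces the numbers $\chi_\pm$. Section~\ref{sec:ext} compares
metric and discrete exterior derivatives. The index theorem is proved
in Section~\ref{sec:index}, and its local version in
Section~\ref{sec:local}, which also treats the enlarged spaces.
Section~\ref{sec:ex} contains examples.

\subsection{The half-line}
\label{sec:half}
Let $V=\{0,1,2,\dots\}$, and let the $n$-th edge join $n$ to $n+1$ and
have length $1$. Fix $a>0$. We impose no condition at $0$, and
$f_n(n)=af_{n-1}(n)$ at each vertex $n\ge1$. The curvature is $1/2$ at
the origin and vanishes elsewhere. Its sum is not an integer,
so~\eqref{eq:finite} must fail.

The equation $\de f=0$ gives $f_n=a^nf_0$. The equation $\de^*g=0$
gives $g_0=0$ and $g_{n-1}=ag_n$, hence $g=0$. Therefore
\[
  \ind D=1\quad\text{if }a<1,\qquad \ind D=0\quad\text{if }a\ge1.
\]
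The index thus depends on the weight $a$, and its values are the
integers at distance at most $1/2$ from the total curvature. Here
$\chi_-=0$ and $\chi_+=1$.

Now take $a=1/2$ and give the $n$-th edge the length $4^n$. The
sequence $(2^{-n})_n$ lies in the kernel of the discrete derivative on
the unweighted space used in~\cite{P09}, whereas $\ker\de=0$. So an
upper length bound should be added to the hypotheses
of~\cite[Thm.~6.1]{P09} for infinite graphs.

\subsection{Supersymmetry}
A closed, densely defined operator $T$ between Hilbert spaces has the
Dirac operator
$D=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$. If at
least one of $\ker T$ and $\ker T^*$ is finite dimensional, we say that
the index is \emph{defined} and put
\[
  \ind D:=\dim\ker T-\dim\ker T^*\in\overline\Z:=\Z\cup\{\pm\infty\}.
\]
We do not require the range of $T$ to be closed.

For $j\ge1$, let $s_j(T)\in[0,\infty]$ be the infimum of all $k$ for
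which there is a subspace $S$ with
\begin{equation}
  \label{eq:minmax}
  \ker T\subset S\subset\dom T,\quad \dim(S/\ker T)=j,\quad
  \|Tu\|\le k\|u\|\ \text{ on }S.
\end{equation}
These are the min-max values of $|T|$ on $(\ker T)^\perp$. In
particular, $s_1(T)$ is the spectral gap of $D$ at $0$. If the spectrum
of $D$ is discrete, then $s_j(T)$ is its $j$-th positive eigenvalue.

\section{Vertex spaces on infinite graphs}
\label{sec:vx}

\subsection{Graphs}
Throughout, $X=(V,E,\bd,\ell)$ is a countable oriented graph with
$1\le\deg v<\infty$ for all $v$. Loops and multiple edges are allowed.
The lengths $\ell_e\in(0,\infty)$ are arbitrary, and we put
$\ell_+:=\sup_e\ell_e$.

An edge $e$ has two \emph{half-edges} $e_\pm$, attached to its terminal
and initial vertices $\bd_\pm e$. We write $\hat e=\{e_-,e_+\}$ and
$\hat A=\bigcup_{e\in A}\hat e$ for $A\subset E$. The set of half-edges
at $v$ is denoted by $E_v$. For $W\subset V$, let $E(W)$ be the set of
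edges with both vertices in $W$, and $\bd W$ the set of edges joining
$W$ to $V\setminus W$.

For a function $\phi$ on $V$ or $E$, we write $\phi(W)$ or $\phi(A)$
for its sum over a finite set. Limits in $A$ or $W$ are taken along the
net of all finite subsets; for example,
$\liminf_A=\sup_{A_0}\inf_{A\supset A_0}$.

\subsection{Ranks and Euler characteristics}
A \emph{vertex space} $\G$ is a family of subspaces
$\G_v\subset\C^{E_v}$. Put $n_v:=\dim\G_v$ and define the curvature
$\kappa$ as in~\eqref{eq:finite}. For finite $W$,
\begin{equation}
  \label{eq:kappa}
  \kappa(W)=n(W)-|E(W)|-\tfrac12|\bd W|.
\end{equation}
For a finite set $S\subset\hat E$, let
\[
  r^\Neu(S):=\sum_v\dim\{F|_{S\cap E_v}: F\in\G_v\},\qquad
  r^\Dir(S):=\sum_v\dim(\G_v\cap\C^{S\cap E_v}).
\]
Thus $r^\Neu(S)$ is the rank of the coordinate functionals
$F\mapsto F_h$, $h\in S$, on $\prod_v\G_v$. In particular, $r^\Neu$ is
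monotone and submodular. If $W$ is finite and
$S\subset E_W:=\bigcup_{v\in W}E_v$, then
\begin{equation}
  \label{eq:rank}
  r^\Dir(S)=n(W)-r^\Neu(E_W\setminus S).
\end{equation}

\begin{definition}
  For finite $A\subset E$, put $\chi^\Neu(A):=r^\Neu(\hat A)-|A|$ and
  $\chi^\Dir(A):=r^\Dir(\hat A)-|A|$. The \emph{Euler characteristics}
  of $\G$ are
  \[
    \chi_+(\G):=\liminf_A\chi^\Neu(A),\qquad
    \chi_-(\G):=\limsup_A\chi^\Dir(A).
  \]
\end{definition}

\begin{definition}
  A set $B_v\subset E_v$ is a \emph{basis set} of $\G_v$ if restriction
  $\G_v\to\C^{B_v}$ is bijective. A \emph{decoupling} of $\G$ is a
  union $B=\bigcup_vB_v$ of basis sets. We say that $\G$ is in
  \emph{general position} if, for all $v$, every subset of $E_v$ with
  $n_v$ elements is a basis set. A \emph{weight} is a function
  $p\colon\hat E\to(0,\infty)$, and $p\G$ is the vertex space obtained
  by multiplying the coordinates by $p$.
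\end{definition}

Weights change neither the basis sets nor $\chi_\pm$. The dual space
$\G^\perp=(\G_v^\perp)_v$ has curvature $-\kappa$, and its basis sets
are the complements of those of $\G$. Moreover,
$r^\Neu_{\G^\perp}(S)=|S|-r^\Dir_\G(S)$, so that
\begin{equation}
  \label{eq:dual}
  \chi^\Neu_{\G^\perp}=-\chi^\Dir_\G,\qquad
  \chi_+(\G^\perp)=-\chi_-(\G).
\end{equation}
The standard space $\G_v=\C(1,\dots,1)$, its magnetic versions and
their duals are in general position. For such spaces, $\chi_\pm$ can be
read off from the curvature:

\begin{lemma}
  \label{lem:curv}
  We have
  \[
    \chi_+\le\liminf_W\bigl(\kappa(W)+\tfrac12|\bd W|\bigr),\qquad
    \chi_-\ge\limsup_W\bigl(\kappa(W)-\tfrac12|\bd W|\bigr),
  \]
  with equality if $\G$ is in general position.
\end{lemma}
\begin{proof}
  By~\eqref{eq:dual} it is enough to consider $\chi_+$. The inequality
  follows from $\chi^\Neu(E(W))\le n(W)-|E(W)|$ and~\eqref{eq:kappa}.

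  Let $\G$ be in general position, let $W_0$ be finite, and let the
  finite set $A$ contain all edges meeting $W_0$. Put
  $a_v:=|\hat A\cap E_v|$ and $W:=\{v:a_v\ge\max(n_v,1)\}$. Then $W$ is
  finite and contains $W_0$. Since
  $r^\Neu(\hat A)=\sum_v\min(a_v,n_v)$,
  \[
    \chi^\Neu(A)=n(W)+\sum_{v\notin W}a_v-|A|\ge n(W)-|E(W)|.
  \]
  This gives the reverse inequality.
\end{proof}

\section{Exterior derivatives on metric and discrete graphs}
\label{sec:ext}

\subsection{Exterior derivatives}
Let $\Lsqr(X)=\bigoplus_e\Lsqr(0,\ell_e)$ and
$\Sob_{\max}=\bigoplus_e\Sob(0,\ell_e)$. A function $f\in\Sob_{\max}$
has boundary values $\ul f\in\C^{\hat E}$, and $\ul f(v)$ denotes their
restriction to $E_v$. We put
\[
  \Sob_\circ:=\{f\in\Sob_{\max}:\ul f=0\},\qquad
  \Sob_\G:=\{f\in\Sob_{\max}:\ul f(v)\in\G_v\text{ for all }v\}.
\]
The following notion is that of~\cite[Sec.~5.3]{P09}, with arbitrary
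auxiliary spaces.

\begin{definition}
  Let $\N_0$ and $\N_1$ be Hilbert spaces. An \emph{exterior
    derivative} is a closed, densely defined operator $\de$ from
  $\Lsqr(X)\oplus\N_0$ to $\Lsqr(X)\oplus\N_1$ such that
  \begin{enumerate}
  \item if $(f,a)\in\dom\de$, then $f\in\Sob_{\max}$ and
    $\de(f,a)=(f',b)$ for some $b\in\N_1$;
  \item if $f\in\Sob_\circ$, then $(f,0)\in\dom\de$ and
    $\de(f,0)=(f',0)$.
  \end{enumerate}
  We call $\de$ a \emph{realisation} of $\G$ if $\N_0=\N_1=0$ and
  $\dom\de$ is a closed subspace of $\Sob_\G$ containing all elements
  of $\Sob_\G$ supported on finitely many edges.
\end{definition}

Different realisations correspond to different boundary conditions at
infinity. These are not felt where the lengths are bounded below:

\begin{lemma}
  \label{lem:cutoff}
  If $f\in\Sob_\G$ is supported on edges of length at least
  $\ell_0>0$, then $f$ lies in the domain of every realisation of $\G$.
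\end{lemma}
\begin{proof}
  For finite $W$, let $\phi_W$ be affine on each edge, equal to $1$ on
  $W$ and to $0$ at all other vertices. Then $\phi_Wf\in\Sob_\G$ has
  finite support. The $\Sob$-norm of $f-\phi_Wf$ is at most
  $1+1/\ell_0$ times the $\Sob$-norm of $f$ outside $E(W)$, so it tends
  to $0$.
\end{proof}

Now assume $\ell_+<\infty$. For $F\in\C^{\hat E}$, put
$\sigma_e:=\frac12(F_{e_+}+F_{e_-})$ and $\eta_e:=F_{e_+}-F_{e_-}$. We
use the spaces $\ell_2(\hat E)$ and $\ell_2(E)$ with norms
\begin{align*}
  \|F\|^2&=\sum_e\frac{\ell_e}2\bigl(|F_{e_-}|^2+|F_{e_+}|^2\bigr)
  =\sum_e\ell_e\Bigl(|\sigma_e|^2+\frac{|\eta_e|^2}4\Bigr),\\
  \|\eta\|^2&=\sum_e\frac{|\eta_e|^2}{\ell_e}.
\end{align*}
Let $\Lambda F$ be the edgewise affine function with boundary values
$F$. Then $\|\Lambda F\|\le\|F\|$. We put
\[
  \Lambda_0(F,a):=(\Lambda F,a),\qquad
  \Lambda_1(\eta,b):=\bigl((\eta_e/\ell_e)_e,b\bigr).
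\]
The map $\Lambda_1$ is an isometry onto the pairs with edgewise
constant first component.

\begin{definition}
  The \emph{discrete exterior derivative} associated to $\de$ has the
  domain $\Lambda_0^{-1}(\dom\de)\subset\ell_2(\hat E)\oplus\N_0$ and is
  determined by $\de\Lambda_0=\Lambda_1\dde$. Thus
  $\dde(F,a)=(\eta,b)$, where $b$ is the second component of
  $\de(\Lambda F,a)$. We regard $\dde$ as an operator in the closure of
  its domain, and denote its Dirac operator by $\De$.
\end{definition}

The operator $\dde$ is closed because $\de\Lambda_0$ is. For a
realisation of $\G$, it acts as $F\mapsto(F_{e_+}-F_{e_-})_e$ in
$\bigoplus_v\G_v$. If the lengths are also bounded below, it is the
bounded operator of~\cite{P09}, up to an equivalent norm.

\subsection{Kernels and spectra}
Put $\Phi_0(f,a):=(\ul f,a)$ and $\Phi_1(g,b):=((\int_eg_e)_e,b)$.

\begin{theorem}
  \label{thm:iso}
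  Assume $\ell_+<\infty$, and let $\de$ be any exterior derivative.
  \begin{enumerate}
  \item The maps $\Phi_0\colon\ker\de\to\ker\dde$ and
    $\Phi_1\colon\ker\de^*\to\ker\dde^*$ are unitary, and $\ran\de$ is
    closed iff $\ran\dde$ is. In particular, $D$ is Fredholm iff $\De$
    is, and $\ind D=\ind\De$ whenever either side is defined.
  \item Let $k_j:=s_j(\de)$ and $m_j:=s_j(\dde)$. If $k_j<\pi/\ell_+$
    and $\theta:=k_j\ell_+/2$, then
    \begin{equation}
      \label{eq:tan}
      \frac{\theta\tan\theta}{1+\theta\tan\theta}
      \le\frac{\ell_+^2m_j^2}4\le\theta\tan\theta.
    \end{equation}
    If $k_j\ge\pi/\ell_+$, then $m_j\ge2/\ell_+$.
  \item For every $\theta\in(0,\pi/2)$, each bound in~\eqref{eq:tan} is
    attained by some exterior derivative.
  \end{enumerate}
\end{theorem}

\begin{remark}\indent
  \begin{enumerate}
  \item One can always arrange $\ell_+<\infty$ by subdividing edges,
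    which does not change $\de$. Edges of infinite length are covered
    in the same way.
  \item The lower bound in~\eqref{eq:tan} reads
    $k_j^2\le c(\theta)m_j^2$, where
    $c(\theta):=\theta^2+\theta\cot\theta$. Since
    $c'(\theta)=\theta+(1-\theta\cot\theta)\cot\theta>0$, the function
    $c$ increases from $1$ to $\pi^2/4$ on $(0,\pi/2)$. In our
    normalisation, the constants obtained for standard conditions are
    $3$ in~\cite{KN19} and $\pi^2/4$ in~\cite{Pl20}. In the equilateral
    standard case, the middle term of~\eqref{eq:tan} equals
    $\sin^2\theta$ by~\cite{vB85}.
  \end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
  (i) For $f\in\Sob_{\max}$ with boundary values $F$, we have
  \[
    \ell_e|F_{e_\pm}|^2\le2\|f_e\|^2+2\ell_+^2\|f_e'\|^2,\qquad
    |\eta_e|^2/\ell_e\le\|f_e'\|^2.
  \]
  Hence $F\in\ell_2(\hat E)$ and $f-\Lambda F\in\Sob_\circ$. It follows
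  that
  \[
    \dom\de=\Lambda_0(\dom\dde)+(\Sob_\circ\oplus0),\qquad
    \Phi_0(\dom\de)=\dom\dde,
  \]
  and that $\de u$ and $\dde\Phi_0u$ have the same $\N_1$-component.
  The first component of an element of $\ker\de$ is edgewise constant.
  So $\Phi_0$ and $\Lambda_0$ are mutually inverse isometries between
  $\ker\de$ and $\ker\dde$.

  As $\ell_+<\infty$, the derivatives of functions in $\Sob_\circ$ are
  exactly the elements of $\Lsqr(X)$ with mean zero on every edge.
  Therefore
  \[
    \ran\de=\Lambda_1(\ran\dde)\oplus(\ran\Lambda_1)^\perp.
  \]
  This proves the statement on closed ranges and gives
  $\ker\de^*=\Lambda_1(\ker\dde^*)$. Since $\Phi_1=\Lambda_1^*$,
  part~(i) follows.

  (ii) Fix $0<k<\pi/\ell_+$. In this part of the proof,
  $\theta:=k\ell_+/2$ and $\theta_e:=k\ell_e/2$. Put
  $q(u):=\|\de u\|^2-k^2\|u\|^2$ and
  $q_e(f):=\|f_e'\|^2-k^2\|f_e\|^2$. The form $q_e$ is positive
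  definite on functions vanishing at both endpoints. For given boundary
  values, it is therefore minimised by the solution of $-f''=k^2f$.
  Splitting this solution into even and odd parts about the midpoint
  gives
  \begin{equation}
    \label{eq:edge}
    q_e(f)\ge-k^2\frac{\tan\theta_e}{\theta_e}\,\ell_e|\sigma_e|^2
    +\theta_e\cot\theta_e\,\frac{|\eta_e|^2}{\ell_e}.
  \end{equation}
  Let $\mu^2:=k^2\tan\theta/\theta\ge k^2$. We have
  $\tan\theta_e/\theta_e\le\tan\theta/\theta$ and
  $\theta_e\cot\theta_e\ge1-\theta_e^2\ge1-\mu^2\ell_e^2/4$. Summing
  \eqref{eq:edge} over the edges, we obtain
  \[
    q(u)\ge\|\dde\Phi_0u\|^2-\mu^2\|\Phi_0u\|^2,\qquad u\in\dom\de.
  \]
  Suppose $k>k_j$, and take $S$ as in~\eqref{eq:minmax} for $\de$. The
  map $\Phi_0$ is injective on $S$, because $q\le0$ on $S$ while $q$ is
  positive definite on $\Sob_\circ\oplus0$. Hence $\Phi_0S$
  satisfies~\eqref{eq:minmax} for $\dde$ with the constant $\mu$. So
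  $m_j\le\mu$, and $k\downarrow k_j$ gives the upper bound.

  For the lower bound, let $U=(F,a)\in\dom\dde$ and put $u=(f,a)$ with
  \[
    f_e(x):=\sigma_e+\eta_e\,\frac{\sin k(x-\ell_e/2)}{2\sin\theta_e}.
  \]
  Then $\ul f=F$, $\|f\|\le\|F\|$ and $\|f'\|\le\frac\pi2\|\eta\|$, so
  $u\in\dom\de$. The map $U\mapsto u$ is linear and injective, and
  sends $\ker\dde$ onto $\ker\de$. Moreover,
  \begin{align*}
    q_e(f)&=-k^2\ell_e|\sigma_e|^2
      +\theta_e\cot\theta_e\,\frac{|\eta_e|^2}{\ell_e}\\
    &=c(\theta_e)\frac{|\eta_e|^2}{\ell_e}
      -k^2\ell_e\Bigl(|\sigma_e|^2+\frac{|\eta_e|^2}4\Bigr).
  \end{align*}
  As $c(\theta_e)\le c(\theta)$ and $c(\theta)\ge1$, we get
  $q(u)\le c(\theta)\|\dde U\|^2-k^2\|U\|^2$. Thus
  $m_j^2<k^2/c(\theta)$ implies $k_j\le k$. For all
  $k<\min(k_j,\pi/\ell_+)$, we conclude that
  \[
    \frac{\ell_+^2m_j^2}4\ge\frac{\theta^2}{c(\theta)}
    =\frac{\theta\tan\theta}{1+\theta\tan\theta}.
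  \]
  Letting $k$ increase to this minimum finishes the proof of (ii).

  (iii) Take a single loop of length $\ell$, and let $k:=2\theta/\ell$.
  First let $\N_0=0$, $\N_1=\C$ and $\de f=(f',\sqrt\alpha f(0))$ on
  functions with $f(0)=f(\ell)$, where $\alpha=2k\tan\theta$. Then
  $m_1^2=\alpha/\ell$.

  Next let $\N_0=\C$, $\N_1=0$ and $\de(f,a)=f'$ on pairs with
  $f(\ell)=-f(0)=a/\sqrt M$, where $M=2\cot\theta/k$. Then
  $m_1^2=4/(\ell(\ell+M))$.

  In both cases $\ker\de=0$, and~\eqref{eq:edge} shows that $q\ge0$,
  with equality for a non-zero element. Hence $k_1=k$. The first
  example attains the upper bound, and the second the lower bound.
\end{proof}

\section{Indices for Dirac operators on infinite graphs}
\label{sec:index}

\subsection{The range of the index}
We start with the model operators that appear in the proof
of~\cite[Thm.~4.6]{P09}.

\begin{example}
  \label{ex:dec}
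  For $B\subset\hat E$, let $\G^B_v:=\C^{B\cap E_v}$. This vertex space
  imposes the Dirichlet condition at the half-edges outside $B$, and no
  condition at those in $B$. It has only one realisation, which is a
  direct sum over the edges. An edge contributes one dimension to
  $\ker\de$ if $|B\cap\hat e|=2$, one dimension to $\ker\de^*$ if
  $|B\cap\hat e|=0$, and nothing otherwise. So the index is
  \[
    \ind B:=\sum_e(|B\cap\hat e|-1),
  \]
  provided that finitely many terms are positive or finitely many are
  negative. If $\ell_+<\infty$, the range is closed by the Poincar\'e
  inequality on each edge.
\end{example}

\begin{theorem}
  \label{thm:index}
  Let $\G$ be a vertex space on a locally finite graph.
  \begin{enumerate}
  \item For all edge lengths and every realisation of $\G$ whose index
    is defined,
    \[
      \chi_-(\G)\le\ind D\le\chi_+(\G).
    \]
  \item Assume $\ell_+<\infty$, and let $k\in\overline\Z$ satisfy
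    $\chi_-(\G)\le k\le\chi_+(\G)$. Then there is a weight $p$ such
    that $p\G$ has only one realisation, this realisation has closed
    range, and its index is $k$.
  \end{enumerate}
\end{theorem}

\begin{remark}\indent
  \begin{enumerate}
  \item On a finite graph, $\chi_\pm=n(V)-|E|$ and we
    recover~\eqref{eq:finite}. If $\chi_->\chi_+$, then $\ker\de$ and
    $\ker\de^*$ are always both infinite dimensional.
  \item Since $\chi_\pm(p\G)=\chi_\pm(\G)$, for $\ell_+<\infty$ the set
    of indices of all weighted versions of $\G$ is exactly
    $\overline\Z\cap[\chi_-,\chi_+]$. By Theorem~\ref{thm:iso}, the
    same is true for the discrete operators.
  \item By Lemma~\ref{lem:curv}, part (i) contains an inequality of
    Cohn-Vossen type between index and curvature. Together with
    Lemma~\ref{lem:dec} below, it also shows that every defined index
    equals $\ind B$ for a decoupling $B$ of $\G$.
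  \end{enumerate}
\end{remark}

The proof needs three lemmas. Let $\de$ be a realisation of $\G$. The
elements of $\ker\de$ and $\ker\de^*$ are edgewise constant. Let
$\Pi_0$ and $\Pi_1$ be the orthogonal projections onto these kernels,
and let $\delta_e$ be the indicator function of $e$, normalised in
$\Lsqr(X)$. We define the \emph{index density} by
\[
  \rho_e:=\|\Pi_0\delta_e\|^2-\|\Pi_1\delta_e\|^2.
\]
Since $\sum_e\|\Pi_i\delta_e\|^2=\dim\ran\Pi_i$, we have
$\ind D=\lim_A\rho(A)$ whenever the index is defined.

On the subgraph formed by a set $A\subset E$, consider the vertex
spaces
\[
  \G_v^\Neu:=\{F|_{\hat A\cap E_v}:F\in\G_v\},\qquad
  \G_v^\Dir:=\G_v\cap\C^{\hat A\cap E_v}.
\]
Let $\de^\Neu$ and $\de^\Dir$ be their maximal realisations, with index
densities $\rho^\Neu$ and $\rho^\Dir$.

\begin{lemma}
  \label{lem:bracket}
  If $\inf_{e\in A}\ell_e>0$, then
  $\rho^\Dir_e\le\rho_e\le\rho^\Neu_e$ for all $e\in A$.
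\end{lemma}
\begin{proof}
  Let $\pi$ denote restriction to $A$, so that $\pi^*$ is extension by
  zero. We have $\pi(\dom\de)\subset\dom\de^\Neu$, and
  $\pi^*(\dom\de^\Dir)\subset\dom\de$ by Lemma~\ref{lem:cutoff}. Both
  maps commute with differentiation. As the kernel of an adjoint is the
  orthogonal complement of the range, we get
  \begin{align*}
    \pi(\ker\de)&\subset\ker\de^\Neu,&
    \pi^*(\ker(\de^\Neu)^*)&\subset\ker\de^*,\\
    \pi^*(\ker\de^\Dir)&\subset\ker\de,&
    \pi(\ker\de^*)&\subset\ker(\de^\Dir)^*.
  \end{align*}
  Let $K$ and $K'$ be closed subspaces with projections $\Pi$ and
  $\Pi'$. If $\pi K\subset K'$, then $\pi\Pi\pi^*$ is a non-negative
  contraction with range in $K'$, so $\pi\Pi\pi^*\le\Pi'$. If
  $\pi^*K'\subset K$, then $\Pi'\le\pi\Pi\pi^*$. Apply this to the four
  inclusions and evaluate the quadratic forms at $\delta_e$.
\end{proof}

For the converse we use Rado's theorem~\cite{Ra42}: given finite sets
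of vectors $Y_1,\dots,Y_N$, there are linearly independent $y_i\in Y_i$
iff, for every $j$, any $j$ of the sets together span a space of
dimension at least $j$.

\begin{lemma}
  \label{lem:rado}
  Let $\hat E$ be partitioned into finite sets $S_i$, and let $m_i\ge0$
  be integers. For a finite set $I$ of indices, put
  $S_I:=\bigcup_{i\in I}S_i$ and $m(I):=\sum_{i\in I}m_i$.
  \begin{enumerate}
  \item If $m(I)\le r^\Neu(S_I)$ for all $I$, then some decoupling $B$
    of $\G$ satisfies $|B\cap S_i|\ge m_i$ for all $i$.
  \item If also $m(I)\ge r^\Dir(S_I)$ for all $I$, then some decoupling
    satisfies $|B\cap S_i|=m_i$ for all $i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The decouplings form a product of finite sets, and each requirement
  involves finitely many factors. By compactness, it suffices to meet
  the requirements for $i$ in a finite set $I_0$. Choose a finite $W$
  with $S_{I_0}\subset E_W$, and regard the half-edges in $E_W$ as
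  functionals on $\bigoplus_{v\in W}\G_v$. The bases among them are
  exactly the unions of basis sets.

  For (i), apply Rado's theorem to the sets $S_i$, $i\in I_0$, each
  repeated $m_i$ times. Then extend the resulting independent set to a
  basis.

  For (ii), add the set $E_W\setminus S_{I_0}$, repeated
  $n(W)-m(I_0)\ge0$ times. Consider a subfamily that contains the new
  set and omits exactly the sets $S_i$ with $i\in I$. It has at most
  \[
    n(W)-m(I)\le n(W)-r^\Dir(S_I)=r^\Neu(E_W\setminus S_I)
  \]
  members, by~\eqref{eq:rank}. So Rado's condition still holds. We
  obtain an independent set with $n(W)$ elements, hence a basis, and it
  has exactly $m_i$ elements in $S_i$.
\end{proof}

\begin{lemma}
  \label{lem:dec}
  If $k\in\overline\Z$ and $\chi_-\le k\le\chi_+$, then $\G$ has a
  decoupling $B$ with $\ind B=k$.
\end{lemma}
\begin{proof}
  Suppose $\chi_+>-\infty$. We claim that there is a finite $A_0$ with
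  \begin{equation}
    \label{eq:outside}
    \chi^\Neu(A)\ge0\qquad\text{for all finite }A\subset E\setminus A_0.
  \end{equation}
  Choose a finite $A_*$ such that $\chi^\Neu$ is bounded below on its
  finite supersets. If the claim failed, there would be pairwise
  disjoint finite sets $A_1,A_2,\dots\subset E\setminus A_*$ with
  $\chi^\Neu(A_i)\le-1$. By subadditivity,
  $\chi^\Neu(A_*\cup A_1\cup\dots\cup A_N)\le\chi^\Neu(A_*)-N$, a
  contradiction. By~\eqref{eq:dual}, $\chi_-<\infty$ implies in the
  same way that $\chi^\Dir(A)\le0$ for all finite $A$ outside a finite
  set.

  Let $k$ be finite. The functions $\chi^\Neu$ and $\chi^\Dir$ take
  integer values, so for a sufficiently large finite $A_0$ we have
  \begin{align*}
    \chi^\Dir(A)\le k\le\chi^\Neu(A)&\qquad\text{if }A\supset A_0,\\
    \chi^\Dir(A)\le 0\le\chi^\Neu(A)&\qquad\text{if }A\cap A_0=\emptyset.
  \end{align*}
  These are the hypotheses of Lemma~\ref{lem:rado}(ii) for the
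  partition into $\hat A_0$, with $m=|A_0|+k\ge0$, and the sets
  $\hat e$, $e\notin A_0$, with $m=1$. The resulting decoupling has
  index $k$.

  Let $k=+\infty$, so that $\chi_+=+\infty$. Take $A_0$ as
  in~\eqref{eq:outside}, and let $m$ be the indicator function of
  $E\setminus A_0$. The submodular function
  $A\mapsto r^\Neu(\hat A)-m(A)$ is non-negative and tends to
  $+\infty$. Call $A$ \emph{tight} if this function vanishes at $A$.
  Finite unions of tight sets are tight. So some edge lies in no tight
  set, as otherwise every finite set would have a tight superset.
  Increase $m$ by $1$ at that edge. The new function is again
  non-negative, submodular and tends to $+\infty$, so the step can be
  repeated indefinitely.

  Since $m_e\le r^\Neu(\hat e)\le2$ at every stage, we obtain a limit
  $m$ with $m(A)\le r^\Neu(\hat A)$ for all finite $A$. It satisfies
  $m_e\ge1$ outside $A_0$, and $m_e=2$ for infinitely many $e$.
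  Lemma~\ref{lem:rado}(i) now gives a decoupling of index $+\infty$.

  For $k=-\infty$, apply the previous case to $\G^\perp$ and take the
  complement of the decoupling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
  (i) Let $A$ be finite. The discrete derivatives associated to
  $\de^\Neu$ and $\de^\Dir$ map spaces of dimension $r^\Neu(\hat A)$
  and $r^\Dir(\hat A)$ into $\C^A$. By Theorem~\ref{thm:iso}(i), we
  have $\rho^\Neu(A)=\chi^\Neu(A)$ and $\rho^\Dir(A)=\chi^\Dir(A)$.
  Lemma~\ref{lem:bracket} yields
  \[
    \chi^\Dir(A)\le\rho(A)\le\chi^\Neu(A).
  \]
  Now take the limit in $A$.

  (ii) Let $B$ be the decoupling from Lemma~\ref{lem:dec}. Each $\G_v$
  is the graph of a linear map
  $T_v\colon\C^{B_v}\to\C^{E_v\setminus B_v}$. Put
  $R_vf:=\Lambda(T_v(\ul f|_{B_v}))$, where the boundary values are
  extended by zero. This is a bounded operator of finite rank on
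  $\Sob_{\max}$. Choose $\varepsilon_v>0$ with
  $\sum_v\varepsilon_v\|R_v\|<\infty$. Then
  $R:=\sum_v\varepsilon_vR_v$ is compact, and $R^2=0$ because the
  boundary values of $Rf$ vanish on $B$.

  Let $p=1$ on $B$ and $p=\varepsilon_v$ on $E_v\setminus B_v$. Then
  $p\G_v$ is the graph of $\varepsilon_vT_v$. Hence $1+R$ is an
  isomorphism from $\Sob_{\G^B}$ onto $\Sob_{p\G}$, with inverse $1-R$.
  It preserves finite supports, so the finitely supported functions are
  dense in $\Sob_{p\G}$. Thus $p\G$ has only one realisation $\de$.

  The operator $\de(1+R)\colon\Sob_{\G^B}\to\Lsqr(X)$ is a compact
  perturbation of the operator in Example~\ref{ex:dec}, which is
  semi-Fredholm of index $k$. Compact perturbations preserve the
  semi-Fredholm property and the index~\cite[Ch.~IV, \S5]{Ka}.
\end{proof}

\subsection{The curvature at infinity}
For a Fredholm operator, the exterior of a large finite set $W$ behaves
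like one additional vertex of degree $|\bd W|$. To state this, let
$\de_W$ be the extension of $\de$ obtained by dropping the vertex
conditions in $W$:
\[
  \dom\de_W:=\dom\de+\Lambda(\C^{E_W}),\qquad\de_Wf:=f'.
\]
Let $\mathscr C_W\subset\C^{\bd W}$ be the space of values that the
elements of $\ker\de_W$ take on the edges in $\bd W$.

\begin{theorem}
  \label{thm:infinity}
  Let $\de$ be a Fredholm realisation of $\G$. Then, for all
  sufficiently large finite $W$,
  \[
    \ind D=\kappa(W)+\bigl(\dim\mathscr C_W-\tfrac12|\bd W|\bigr).
  \]
\end{theorem}
\begin{proof}
  Choose $W$ so large that no non-zero element of $\ker\de$ or
  $\ker\de^*$ vanishes on all edges meeting $W$. The domain of $\de$
  has codimension $|E_W|-n(W)$ in that of $\de_W$. So $\de_W$ is
  Fredholm, with index $\ind D+|E_W|-n(W)$
  (compare~\cite[Sec.~3]{Ri24}).

  An element of $(\ran\de_W)^\perp$ lies in $\ker\de^*$ and vanishes on
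  all edges meeting $W$, so it is zero. An element of $\ker\de_W$
  vanishing on all these edges lies in $\ker\de$, so it is zero as
  well. The constants on the edges in $E(W)$ can be chosen freely in
  $\ker\de_W$. Hence the index of $\de_W$ is
  $|E(W)|+\dim\mathscr C_W$. Now use $|E_W|=2|E(W)|+|\bd W|$
  and~\eqref{eq:kappa}.
\end{proof}

\section{A local Gau{\ss}-Bonnet formula}
\label{sec:local}

\subsection{Density, curvature and currents}
We divide the index density of each edge equally between its vertices,
and define the divergence of a function $J\colon E\to\R$:
\[
  \rho(v):=\frac12\sum_{\bd_-e=v}\rho_e+\frac12\sum_{\bd_+e=v}\rho_e,
  \qquad
  \Div J(v):=\sum_{\bd_-e=v}J_e-\sum_{\bd_+e=v}J_e.
\]
A \emph{symmetry} of a realisation $\de$ is a length-preserving
automorphism of the graph whose actions on $0$-forms and $1$-forms
intertwine $\de$. It may reverse edges, in which case $1$-forms change
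sign on them. Symmetries preserve $\G$ and $\rho$.

\begin{theorem}
  \label{thm:local}
  Let $\de$ be any realisation of a vertex space $\G$, with arbitrary
  edge lengths. Then there is $t\colon\hat E\to[0,1]$ such that
  \begin{equation}
    \label{eq:t}
    \rho_e=t(e_-)+t(e_+)-1,\qquad e\in E,
  \end{equation}
  and such that each $t|_{E_v}$ is a convex combination of indicator
  functions of basis sets of $\G_v$. The current
  $J_e:=\frac12(t(e_+)-t(e_-))$ satisfies
  \begin{equation}
    \label{eq:local}
    \rho(v)=\kappa(v)+\Div J(v),\qquad
    |J_e|\le\tfrac12(1-|\rho_e|).
  \end{equation}
  If $X$ is connected, $t$ can be chosen invariant under all symmetries
  of $\de$.
\end{theorem}

\begin{remark}\indent
  \begin{enumerate}
  \item Summing~\eqref{eq:local} over a finite set $W$ gives
    \begin{equation}
      \label{eq:cut}
      |\rho(W)-\kappa(W)|\le\tfrac12|\bd W|.
    \end{equation}
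    The constant is optimal by Section~\ref{sec:half}. Along sets with
    $|\bd W|/|W|\to0$, the averages of $\rho$ and $\kappa$ are
    asymptotically equal.
  \item Formula~\eqref{eq:t} says that $\rho$ is the mean index density
    of a random decoupling of $\G$. The function $t$ is in general not
    unique, and our proof gives no explicit formula for it.
  \end{enumerate}
\end{remark}

We first recall the von Neumann dimension. Let $\Gamma$ be trivial or,
if $X$ is connected, a unimodular group of symmetries that is closed
under pointwise convergence. It is locally compact. The stabiliser
$\Gamma_x$ of a vertex, edge or half-edge $x$ is compact and open, and
its Haar measure $|\Gamma_x|$ depends only on the orbit of $x$. For an
invariant function $\psi$ on an invariant set $S$ of such objects, put
\[
  \int_S\psi:=\sum_{x\in S/\Gamma}\frac{\psi(x)}{|\Gamma_x|}.
\]
For an invariant $M\ge0$ on $S\times S'$, the mass transport
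principle~\cite{BLPS99} states that
\begin{equation}
  \label{eq:mtp}
  \int_S\sum_{y\in S'}M(\cdot,y)=\int_{S'}\sum_{x\in S}M(x,\cdot).
\end{equation}
Indeed, the orbit of $(x,y)$ contributes
$M(x,y)/|\Gamma_x\cap\Gamma_y|$ to both sides. In particular, for
invariant $\psi\ge0$ on $\hat E$,
\begin{equation}
  \label{eq:half}
  \int_E\bigl(\psi(e_-)+\psi(e_+)\bigr)=\int_{\hat E}\psi
  =\int_V\sum_{h\in E_v}\psi(h).
\end{equation}

For a closed invariant subspace $K\subset\ell_2(S)$ with projection
$\Pi$, put $\dim_\Gamma K:=\int_S\|\Pi\delta_x\|^2$, where the
$\delta_x$ are the normalised basis vectors. Applying~\eqref{eq:mtp} to
$|\langle\delta_y,U\delta_x\rangle|^2$ shows that an equivariant
partial isometry $U$ has initial and final spaces of equal dimension.
By polar decomposition, a bounded equivariant $T\colon K\to K'$ between
spaces of finite $\Gamma$-dimension therefore satisfies
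\begin{equation}
  \label{eq:vN}
  \dim_\Gamma\ker T-\dim_\Gamma\ker T^*=\dim_\Gamma K-\dim_\Gamma K'.
\end{equation}

\begin{lemma}
  \label{lem:gamma}
  If $A\subset E$ is a finite union of $\Gamma$-orbits, then
  \[
    \int_Vr^\Dir(\hat A\cap E_v)\le\int_A(1+\rho_e)
    \le\int_Vr^\Neu(\hat A\cap E_v).
  \]
\end{lemma}
\begin{proof}
  The lengths take finitely many values on $A$. So the discrete
  derivative associated to $\de^\Neu$ is a bounded equivariant map from
  $\bigoplus_v\G_v^\Neu$ to $\ell_2(A)$. By~\eqref{eq:half}, the first
  space has $\Gamma$-dimension $\int_Vr^\Neu(\hat A\cap E_v)$. The
  second has $\Gamma$-dimension $\int_A1$. The unitary maps in
  Theorem~\ref{thm:iso}(i) are equivariant, so~\eqref{eq:vN} gives
  \[
    \int_A(1+\rho^\Neu_e)=\int_Vr^\Neu(\hat A\cap E_v).
  \]
  The same holds with $\Dir$ in place of $\Neu$. Now apply
  Lemma~\ref{lem:bracket}.
\end{proof}

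\begin{proof}[Proof of Theorem~\ref{thm:local}]
  We first find a $\Gamma$-invariant solution of~\eqref{eq:t}, for
  $\Gamma$ as above. Let $\mathscr T$ be the set of invariant $t$ such
  that each $t|_{E_v}$ is a convex combination of indicator functions
  of basis sets. It is convex, and compact in the product topology. Put
  $(\Sigma t)_e:=t(e_-)+t(e_+)$.

  Suppose that $1+\rho\notin\Sigma\mathscr T$. By the Hahn-Banach
  theorem in $\R^{E/\Gamma}$, there is an invariant
  $\phi\colon E\to\R$, supported on finitely many orbits, such that
  \begin{equation}
    \label{eq:sep}
    \int_E\phi\,(1+\rho)>\int_E\phi\,\Sigma t
    \qquad\text{for all }t\in\mathscr T.
  \end{equation}
  Regard $\phi$ also as a function on half-edges. Run through $E_v$ in
  order of decreasing $\phi$, and keep each coordinate functional that
  is independent of those already kept. This produces a basis set $B_v$
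  with
  \[
    |B_v\cap\{\phi>s\}|=r^\Neu(E_v\cap\{\phi>s\})
    \qquad\text{for all }s\in\R.
  \]
  By~\eqref{eq:rank}, every basis set with this property also satisfies
  \[
    |B_v\cap\{\phi\le s\}|=r^\Dir(E_v\cap\{\phi\le s\}).
  \]
  Let $t|_{E_v}$ be the average of the indicator functions of all such
  basis sets. No choice is involved, so $t\in\mathscr T$. For $s>0$,
  equation~\eqref{eq:half} and Lemma~\ref{lem:gamma} give
  \[
    \int_{\{\phi>s\}}(1+\rho)\le\int_{\{\phi>s\}}\Sigma t,\qquad
    \int_{\{\phi\le-s\}}(1+\rho)\ge\int_{\{\phi\le-s\}}\Sigma t,
  \]
  where the level sets are taken in $E$. Subtracting these inequalities
  and integrating over $s\in(0,\infty)$ contradicts~\eqref{eq:sep}.
  Hence~\eqref{eq:t} has a solution in $\mathscr T$. For trivial
  $\Gamma$, this is the first assertion.

  Since $t(e_\pm)\in[0,1]$, the bound on $J$ follows from~\eqref{eq:t}.
  Moreover, $\frac12\rho_e=t(e_\pm)-\frac12\mp J_e$. Summing over the
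  half-edges at $v$ and using $\sum_{h\in E_v}t(h)=n_v$, we
  obtain~\eqref{eq:local}.

  Finally, let $X$ be connected, and let $G$ be the group of all
  symmetries. Pointwise convergence of automorphisms implies strong
  convergence of their actions. As $\de$ is closed, $G$ is therefore a
  closed subgroup of the automorphism group, and so locally compact.
  Let $\Gamma$ be the kernel of its modular function. This subgroup
  contains the stabilisers, so it is open and hence unimodular. It is
  also normal, with abelian quotient.

  We have shown that the solutions of~\eqref{eq:t} in $\mathscr T$ form
  a non-empty compact convex set. The abelian group $G/\Gamma$ acts on
  it by continuous affine maps. The Markov-Kakutani theorem provides a
  fixed point.
\end{proof}

\subsection{Enlarged spaces}
Let $\N_i=\bigoplus_v\N_{i,v}$ with finite dimensional summands, and
let $\mathscr R_v$ be a subspace of
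$\C^{E_v}\oplus\N_{0,v}\oplus\N_{1,v}$. We call an exterior derivative
\emph{local with data $\mathscr R$} if $\de(f,a)=(f',b)$ implies
\[
  (\ul f(v),a(v),b(v))\in\mathscr R_v\qquad\text{for all }v,
\]
and if the converse holds for finitely supported $(f,a,b)$. Its
curvature is
\[
  \kappa(v):=\dim\mathscr R_v-\dim\N_{1,v}-\tfrac12\deg v.
\]

\begin{theorem}
  \label{thm:enlarged}
  If $\de$ is local and its index is defined, then
  \[
    \limsup_W\bigl(\kappa(W)-\tfrac12|\bd W|\bigr)\le\ind D
    \le\liminf_W\bigl(\kappa(W)+\tfrac12|\bd W|\bigr).
  \]
\end{theorem}

\begin{remark}
  The four enlarged cases of~\cite[Thm.~6.1]{P09} are local when the
  coupling operator $L$ is. In these cases,
  $\dim\mathscr R_v-\dim\N_{1,v}$ equals $n_v$, $\deg v$, $\deg v-n_v$
  and $0$, respectively. On a finite graph, we recover the indices
  $n(V)-|E|$, $|E|$, $|E|-n(V)$ and $-|E|$ found there.
\end{remark}

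\begin{proof}[Proof of Theorem~\ref{thm:enlarged}]
  Choose orthonormal bases of $\N_{0,v}$ and $\N_{1,v}$. For each basis
  vector, attach an edge $[0,1]$ to $v$ at the point $1$. At its free
  vertex, take the vertex space $\C$ for $\N_{0,v}$ and $0$ for
  $\N_{1,v}$. At $v$, take $\mathscr R_v$.

  A function on the new graph is a triple $(f,u,w)$, where $u$ and $w$
  take values in $\N_0$ and $\N_1$. Let $\tilde\de$ be differentiation
  on the triples of class $\Sob$ with
  \[
    w(0)=0,\qquad(f,u(1))\in\dom\de,\qquad\de(f,u(1))=(f',w(1)).
  \]
  This is a realisation of the new vertex space. Its kernel consists of
  the triples with $w=0$, $u$ constant and $(f,u)\in\ker\de$. Its range
  consists of the square integrable triples $(g,y,z)$ with
  $(g,\int_0^1z)\in\ran\de$. So $\tilde\de$ and $\de$ have isomorphic
  kernels and cokernels.

  Let $\tilde W$ consist of $W$ and the free vertices attached to it.
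  The new curvature of $\tilde W$ is $\kappa(W)$, and
  $|\bd\tilde W|=|\bd W|$. The index density of $\tilde\de$, summed
  over $\tilde W$, tends to $\ind D$. The claim now follows
  from~\eqref{eq:cut}.
\end{proof}

\section{Examples}
\label{sec:ex}

In the first two examples we assume $\ell_+<\infty$.

\begin{example}[Weighted standard conditions]
  Let $X$ be infinite and connected, with $b_1$ independent cycles and
  $N$ ends, and let $\G$ be the standard space. By~\eqref{eq:kappa},
  $\kappa(W)+\frac12|\bd W|=|W|-|E(W)|$. If $b_1=\infty$, then
  $\chi_+=-\infty$.

  Let $b_1<\infty$, and let $W$ contain a connected set carrying all
  cycles. Every further component of $W$ is a tree with non-empty
  boundary. It increases $\kappa(W)+\frac12|\bd W|$ and does not
  increase $\kappa(W)-\frac12|\bd W|$. So in Lemma~\ref{lem:curv} we may
  restrict to connected $W$. For these, $|W|-|E(W)|=1-b_1$ and
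  $\liminf_W|\bd W|=N$. Hence
  \[
    \chi_+=1-b_1,\qquad\chi_-=1-b_1-N.
  \]
  The possible indices are the Euler characteristic of $X$ minus any
  number between $0$ and the number of ends.
\end{example}

\begin{example}[Flat at infinity]
  Let $\G$ be in general position, with $\kappa$ finitely supported,
  and put $w:=\liminf_W|\bd W|$. The indices of the weighted versions
  of $\G$ are exactly the $k\in\overline\Z$ with
  $|k-\kappa(V)|\le w/2$. On the square lattice with two-dimensional
  vertex spaces in general position, we have $\kappa=0$ and $w=\infty$.
  So every integer is the index of a Fredholm Dirac operator, although
  the curvature vanishes identically.
\end{example}

\begin{example}[Symmetric graphs]
  Let $X$ be connected. If a closed unimodular group $\Gamma$ of
  symmetries has finitely many orbits, then~\eqref{eq:t}
  and~\eqref{eq:half} give
  \[
    \dim_\Gamma\ker\de-\dim_\Gamma\ker\de^*=\int_V\kappa,
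  \]
  the graph version of Atiyah's $\Lsqr$-index theorem~\cite{At76}.

  If every edge is reversed by some symmetry, then the invariant
  current vanishes, and $\rho(v)=\kappa(v)$ at each vertex. On the
  equilateral $q$-regular tree with standard conditions, this yields
  the well-known value $\|\Pi_1\delta_e\|^2=1-2/q$.
\end{example}

\end{document}
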